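\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.1in]{geometry}

\newcommand{\les}{\lesssim}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\Lb}{\underline{L}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tm}{\tilde{\mathfrak{m}}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\gd}{\mathrm{g}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Decay of solutions of Maxwell-Klein-Gordon equations\\ with large Maxwell field and large scalar field}
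\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang proved pointwise decay estimates for the Maxwell-Klein-Gordon equations on $\R^{3+1}$ for data in an energy space with weight $(1+r)^{1+\ga_0}$, $0<\ga_0<1$, in which radial derivatives carry no additional weight. The Maxwell field could be large, but the scalar field had to be small. We show that the same estimates hold, in the same norms and with no loss, for data of any size and any charge. We also show that the condition $\ga_0>0$ is necessary. For $\ga_0<0$, an arbitrarily weak electric field destroys an estimate that is still true for free waves.
\end{abstract}

\section{Introduction}

This paper is about the pointwise behavior of large charged scalar fields whose data decay slowly and may oscillate at spatial infinity. Let $A$ be a real $1$-form on $\R^{3+1}$, with metric $m=\mathrm{diag}(-1,1,1,1)$. Write $F=dA$ and $D_\mu=\pa_\mu+iA_\mu$. The massless Maxwell-Klein-Gordon system for $A$ and a complex function $\phi$ is
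\begin{equation}\label{MKG}\tag{MKG}
\pa^\nu F_{\mu\nu}=J_\mu:=\Im(\phi\,\overline{D_\mu\phi}),\qquad \Box_A\phi:=D^\mu D_\mu\phi=0 .
\end{equation}
Its data $(E,H,\phi_0,\phi_1)$ are the values at $t=0$ of the electric field $E_i=F_{0i}$, the magnetic field $H=(F_{23},F_{31},F_{12})$, $\phi$ and $D_t\phi$. They are \textsl{admissible} if $\dv E=\Im(\phi_0\overline{\phi_1})$ and $\dv H=0$. Thus the divergence free part $E^{df}$ of $E$ is free, while the curl free part is $E^{cf}=\nabla\Delta^{-1}\Im(\phi_0\overline{\phi_1})$. The latter has the tail $q_0x/|x|^3$, where
\[
q_0=\frac1{4\pi}\int_{\R^3}\Im(\phi_0\overline{\phi_1})\,dx
\]
is the charge. By the work of Eardley-Moncrief \cite{EM} and Klainerman-Machedon \cite{KM}, smooth admissible data of finite energy have a global smooth solution, unique up to gauge.

\bigskip

For small data with nonzero charge, decay was proved by Lindblad-Sterbenz \cite{LS}; see also \cite{BMS}, \cite{CKL}. For large data, Yang \cite{Y2} proved decay of the energy flux, and Yang-Yu \cite{YY} proved peeling estimates when the chargeless part has finite energy with weight $|x|^{6+\ep}$. Wei-Yang-Yu \cite{WYY} lowered the weight to $|x|^{1+\ga_0}$, $0<\ga_0<1$, at the price of weaker rates near null infinity. The pointwise results of \cite{LS}, \cite{YY}, \cite{WYY} assume that every derivative of the data gains a power of $|x|$. In \cite{Y1}, Yang assumed this gain only for angular derivatives. He allowed the Maxwell field to be large, but needed the scalar field, and hence the charge, to be small. Our aim is to remove this restriction and to find the lowest weight for which his estimates are true.

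\bigskip

To state the results, let $r=|x|$, $u=t-r$, $v=t+r$ and $\jp z=(1+|z|^2)^{1/2}$. Let $L=\pa_t+\pa_r$, $\Lb=\pa_t-\pa_r$, and let $e_1,e_2$ be an orthonormal frame on the spheres of constant $t,r$. We write $\slashed D=(D_{e_1},D_{e_2})$ and
\[
\alpha_i=F(L,e_i),\qquad \ab_i=F(\Lb,e_i),\qquad \rho=\tfrac12F(\Lb,L),\qquad \sigma=F(e_1,e_2).
\]
With $\Om$ running over the rotations $x_i\pa_j-x_j\pa_i$, the norms of \cite{Y1} are
\begin{align*}
\cM&=\sum_{l\le2}\int_{\R^3}(1+r)^{1+\ga_0}\big(|\Om^lE^{df}|^2+|\Om^lH|^2+|\nabla^lE^{df}|^2+|\nabla^lH|^2\big)dx,\\
\cE&=\sum_{l\le2}\int_{\R^3}(1+r)^{1+\ga_0}\big(|\nabla\Om^l\phi_0|^2+|\Om^l\phi_1|^2+|\nabla^{l+1}\phi_0|^2+|\nabla^l\phi_1|^2+|\phi_0|^2\big)dx .
\end{align*}
As there, $(\phi_0,\phi_1)$ is given in the gauge in which $(A_1,A_2,A_3)|_{t=0}$ is the Coulomb potential of $H$. Theorem 1 of \cite{Y1} says that if $0<\ga_0<1$ and $\cE<\ep_0(\cM,\ga_0)$, then for $t\ge0$ and $r\ge2$
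\begin{equation}\label{Yang}
\begin{aligned}
|D_{\Lb}(r\phi)|^2\le C\cE\jp u^{-1-\ga_0},\qquad |r\ab|^2&\le C\jp u^{-1-\ga_0},\\
r^k\big(|D_L(r\phi)|^2+|\slashed D(r\phi)|^2\big)&\le C\cE\jp u^{k-1-\ga_0},&&0\le k\le1+\ga_0,\\
r^k\big(|r\alpha|^2+|r\sigma|^2\big)&\le C\jp u^{k-1-\ga_0},&&0\le k\le1+\ga_0,\\
r^{k+2}\big|\rho-q_0r^{-2}\mathbf 1_{\{r\ge t+2\}}\big|^2&\le C\jp u^{k-1-\ga_0},&&0\le k<1,\\
r^k|\phi|^2&\le C\cE\jp u^{k-2-\ga_0},&&1\le k\le2,
\end{aligned}
\end{equation}
while for $r\le2$ one has $|D\phi|^2+|\phi|^2\le C\cE\jp t^{-1-\ga_0}$ and $|F|^2\le C\jp t^{-1-\ga_0}$. Our main theorem needs no smallness.

\begin{thm}\label{thm:main}
Let $0<\ga_0<1$. Let $(F,\phi)$ be the solution of \eqref{MKG} with smooth admissible data such that $\cM+\cE<\infty$. Then for all $t\ge0$
\begin{align}
|F|+|D\phi|&\le C\jp r^{-1}\jp u^{-\frac{1+\ga_0}2},\label{main1}\\
|\alpha|+|\rho|+|\sigma|+|D_L\phi|+|\slashed D\phi|&\le C\jp r^{-1}\jp v^{-\frac{1+\ga_0}2},\label{main2}\\
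|\phi|&\le C\jp r^{-\frac12}\jp v^{-\frac12}\jp u^{-\frac{\ga_0}2}.\label{main3}
\end{align}
The constant $C$ depends only on $\ga_0$ and on an upper bound for $\cM+\cE$.
\end{thm}

The second theorem shows that the weight cannot be lowered, even for small data.

\begin{thm}\label{thm:sharp}
\textnormal{(i)} Let $-1<\ga_0<0$. For all $\ep_1>0$ and $C>0$ there are smooth admissible data with $\cM+\cE<\ep_1$ whose solution satisfies
\[
|D_{\Lb}(r\phi)|^2>C\cE\jp u^{-1-\ga_0}
\]
at some point with $t>0$ and $r\ge2$.

\textnormal{(ii)} Let $\ga_0=0$. There are smooth admissible data with $\cM=0$ and $\cE$ arbitrarily small for which $r\phi$ is unbounded on every outgoing cone $\{u=\mathrm{const}\}$.
\end{thm}

We add some comments.

\begin{remark}
Theorem \ref{thm:main} gives all the estimates of \cite[Theorem 1]{Y1} for data of any size, with $C$ now depending also on an upper bound for $\cE$. It also extends the bound for $\rho$ to $0\le k\le1+\ga_0$. Indeed, \eqref{main3} implies $|\phi|^2\les\jp v^{-1-\ga_0}$, we have $r,|u|\le v$, and the term $q_0r^{-2}\mathbf 1_{\{r\ge t+2\}}$ itself obeys \eqref{main2}. The factors $\cE$ can be inserted for free if $\cE\ge\ep_0$, and are provided by \cite{Y1} if $\cE<\ep_0$.
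\end{remark}

\begin{remark}
The failure in Theorem \ref{thm:sharp}(ii) is linear and elementary. The failure in (i) is caused by the coupling: the arguments of Section \ref{sec:lin} show that free waves satisfy the first estimate of \eqref{Yang} for all $-1<\ga_0<1$. Part (i) concerns the uniform constant, not a single solution. We do not decide whether \eqref{main1} and \eqref{main2} hold at $\ga_0=0$, and like \cite{Y1} we do not treat $\ga_0=1$.
\end{remark}

The closest large data result is \cite[Theorem 1.3]{WYY}. Compared with it, Theorem \ref{thm:main} requires two fewer powers of decay of the second radial derivatives. For example, a tail $\phi_1=r^{-a}e^{ir}$ is allowed here for every $a>2$, and there only for $a>4$. The decay along outgoing cones is also better. For fixed $u$, the rates in \cite{WYY} are $v^{-\ga_0/2+\ep}$ for $\ab,D_{\Lb}\phi$ and $v^{-1-\ga_0/2+\ep}$ for $\rho,\sigma,\slashed D\phi$. Ours are the radiation rate $v^{-1}$ and $v^{-3/2-\ga_0/2}$. On the other hand, the stronger hypothesis of \cite{WYY} gives stronger bounds away from the light cone, and for $\alpha$ and $D_L\phi$.

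\bigskip

The proof uses no energy estimates for differentiated fields. Following \cite{EM}, we combine Kirchhoff's formula with the null structure and the energy flux through backward light cones. We use the formula in the gauge covariant form of Klainerman-Rodnianski \cite{KR}. The idea of inserting a weighted flux into it is taken from \cite{WYY}. The multiplier and the subtraction of the Coulomb field follow \cite{LS}. A large charge was first handled in \cite{Y2}; we absorb it without loss by a bounded weight similar to Alinhac's ghost weight \cite{Al}.

Three further steps are needed. First, we divide $\phi$ by a positive free wave adapted to the multiplier. This gives a Hardy inequality on each generator of the cone, so that the error in Kirchhoff's formula is a potential controlled by the undifferentiated flux. Second, the contribution of the data cannot be estimated by absolute values. We integrate by parts against a phase which is controlled only in $H^1(\Sp)$. Third, the estimate for the components in \eqref{main2} diverges logarithmically at the vertex of the cone. In the spirit of Brezis-Gallouet \cite{BG}, we cut off this divergence with the very norm $B$ that we are estimating. This costs one factor $\log B$, and an Osgood type iteration in a bounded time function closes the argument.

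\bigskip

Section \ref{sec:pre} collects the notations, the algebra of the equations and the bounds on the data. Section \ref{sec:energy} contains the flux estimate, and Section \ref{sec:lin} the representation formula and its linear part. Theorem \ref{thm:main} is proved in Section \ref{sec:boot} and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries and notations}\label{sec:pre}

We put $p=1+\ga_0$ and $z^\pm=\max(\pm z,0)$, and work in $t\ge0$, where $|u|\le v$. Until Section \ref{sec:sharp} we have $1<p<2$, and the constants in $\les$ and $\sim$ depend only on $p$ and on an upper bound for $\cM+\cE$. The weights to be propagated are
\[
\fm_0=\jp r^{-1}\jp u^{-\frac p2},\qquad \fm_1=\jp r^{-1}\jp v^{1-\frac p2},\qquad \fm_*=\jp r^{-\frac12}\jp v^{-\frac12}\jp u^{\frac{1-p}2}.
\]
We often use that, for fixed $b>0$ and any bounded interval $I$,
\begin{equation}\label{int}
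\int_I\jp z^{-1-b}dz\sim|I|\,\big(\max_I\jp z\big)^{-1}\big(\min_I\jp z\big)^{-b}.
\end{equation}

Define $f$ by $f''(z)=\jp z^{p-2}$, $f(0)=1$, $f'(0)=0$. Then $f$ is even, $f\sim\jp z^p$, and $f'$ is concave on $[0,\infty)$. Put
\[
X=f(v)L+f(u)\Lb,\qquad \varphi=\frac1{2r}\int_u^v\frac{dz}{f(z)} .
\]
Both are smooth, $X$ is timelike, $\Box\varphi=0$ and $X(r\varphi)=0$. Moreover
\begin{equation}\label{ground}
\varphi\sim\jp v^{-1}\jp{u^+}^{1-p},\qquad |L\varphi|\les\jp v^{-1}\varphi,\qquad |\Lb\varphi|\les\jp u^{-1}\varphi .
\end{equation}
The first bound is \eqref{int}. For $r\ge\jp v/4$ the others follow from $rL\varphi=f(v)^{-1}-\varphi$ and $r\Lb\varphi=\varphi-f(u)^{-1}$. For $r\le\jp v/4$ they hold because $\varphi$ is the mean of $1/f$ over $[u,v]$, where $\jp z\sim\jp v$.

Our time function is
\[
\tau=\cT+\tau_e,\qquad \cT=\int_0^u\frac{dz}{f}+\int_0^v\frac{dz}f,\qquad \tau_e=-\frac{u^-}{\jp v}.
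\]
Both $\cT$ and $\tau_e$ are bounded and nondecreasing in $u$ and in $v$. Also $\tau>-1$, and $\cT=0$ at $t=0$.

\subsection{Backward light cones}
Let $P=(t_0,x_0)$ have coordinates $r_0,u_0,v_0$, with $t_0,r_0>0$. Its backward cone is
\[
N=\{(t_0-s,\,x_0+s\om):\ 0\le s\le t_0,\ \om\in\Sp\},\qquad d\mu=s^2ds\,d\om .
\]
The future directed generator is $n=\pa_t-\om\cdot\nabla$, so $n=-\pa_s$ on $N$. On $N$ we have $|r-r_0|\le s$, $|u_0|\le v\le v_0$ and $-v\le u\le u_0$. In particular $v$ ranges over an interval of length at most $2r_0$. Let $\vartheta$ be the angle of rotation about the axis $\R x_0$. The law of cosines gives
\begin{gather}
(u_0-u)+(v_0-v)=2s,\qquad (u_0-u)(v-u_0)=2s(r_0+x_0\cdot\om),\qquad \frac{d\mu}s=\frac r{2r_0}\,du\,dv\,d\vartheta,\label{geo}\\
nu=1+\frac{\om\cdot x}r=\frac{(u_0-u)(s+r+r_0)}{2rs}\ge\frac{u_0-u}s\max\Big(1,\frac{r_0}r\Big),\qquad nv=2-nu .\label{nu}
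\end{gather}
On the base of the cone, where $x=x_0+t_0\om$, we have for radial $g$
\begin{equation}\label{base}
t_0\int_{\Sp}g\,d\om=\frac{2\pi}{r_0}\int_{|u_0|}^{v_0}g(r)\,r\,dr,\qquad\text{and hence}\qquad \int_{\Sp}\jp x^{-1}d\om\les\jp{v_0}^{-1}.
\end{equation}
Finally put $w=-m(X,n)=f(v)\,nu+f(u)\,nv$ and $\Theta=\cT(P)-\cT$. Then
\begin{equation}\label{Theta}
2f(u)\le w\le2f(v),\qquad \Theta=\int_u^{u_0}\frac{dz}f+\int_v^{v_0}\frac{dz}f\les1,\qquad \Theta':=\pa_s\Theta=\frac w{f(u)f(v)} .
\end{equation}

\subsection{The null structure}
Consider pairs $W=(F,\zeta)$ of a real $2$-form and a complex $1$-form. Their null components are grouped as
\[
W_+=(\alpha,\zeta_L),\qquad W_\circ=(\rho,\sigma,\zeta_{e_1},\zeta_{e_2}),\qquad W_-=(\ab,\zeta_{\Lb}),\qquad W_\gd=(W_+,W_\circ).
\]
We set $\cG(W)=\jp v^{p/2}|W_\gd|+\jp u^{p/2}|W_-|$. The energy momentum tensor
\[
T[W]_{\mu\nu}=F_{\mu\ga}F_\nu{}^\ga+\Re(\zeta_\mu\bar\zeta_\nu)-m_{\mu\nu}\big(\tfrac14F_{\ga\beta}F^{\ga\beta}+\tfrac12\zeta^\ga\bar\zeta_\ga\big)
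\]
is nonnegative on any two future directed causal vectors. From two pairs we form a third,
\[
Q(W,W')=\big(\Im(\zeta\wedge\bar\zeta'),\ F_{\mu\nu}\zeta'^\nu dx^\mu\big).
\]
Its components $Q_\pm$ are sums of products of type $(\pm,\circ)$. The components $Q_\circ$ are sums of products of types $(+,-)$ and $(\circ,\circ)$.

\begin{lem}\label{lem:null}
Let $W$ be a pair at a point of $N$. Put $\Phi^2=T[W](X,n)$ and $Q=Q(W,W)$. Then
\[
\Phi\les\cG(W),\qquad |Q_-|\les\frac{\Phi\,\cG(W)}{\sqrt{f(u)w}},\qquad |Q_\gd|\les\frac{\Phi\,\cG(W)}{\sqrt{f(u)f(v)}} .
\]
\end{lem}
\begin{proof}
Choose $e_1$ so that $n=c_+^2L+c_-^2\Lb+2c_+c_-e_1$ with $c_\pm\ge0$ and $c_+^2+c_-^2=1$. Then $w=2c_-^2f(v)+2c_+^2f(u)$. Write $\zeta_i=\zeta_{e_i}$. For each of the three triples
\[
x=(x_+,x_\circ,x_-)=(\zeta_L,\zeta_1,\zeta_{\Lb}),\quad(-\alpha_1,\rho,\ab_1),\quad(\alpha_2,\sigma,\ab_2)
\]
put $x^\uparrow=c_+x_++c_-x_\circ$ and $x^\downarrow=c_+x_\circ+c_-x_-$. Expanding $T[W]$ in the null frame gives
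\[
\Phi_+^2:=T[W](L,n)=\sum_x|x^\uparrow|^2+c_-^2|\zeta_2|^2,\qquad \Phi_-^2:=T[W](\Lb,n)=\sum_x|x^\downarrow|^2+c_+^2|\zeta_2|^2 .
\]
Since $\Phi^2=f(v)\Phi_+^2+f(u)\Phi_-^2$, the first bound follows.

The $1$-form in $Q$ has, along $\Lb,L,e_1,e_2$, the components
\[
\ab_i\zeta_i-\rho\zeta_{\Lb},\qquad \alpha_i\zeta_i+\rho\zeta_L,\qquad \tfrac12(\alpha_1\zeta_{\Lb}+\ab_1\zeta_L)+\sigma\zeta_2,\qquad \tfrac12(\alpha_2\zeta_{\Lb}+\ab_2\zeta_L)-\sigma\zeta_1 .
\]
Let $x,y$ run over the triples and their conjugates. For $*\in\{+,\circ,-\}$, each component of $Q_*$, including those of the $2$-form, is then a linear combination of the products $\zeta_2x_*$, their conjugates, and the expressions $d_*$ given by
\[
d_-=x_\circ y_--x_-y_\circ,\qquad d_\circ=x_+y_--x_\circ y_\circ,\qquad d_+=x_+y_\circ-x_\circ y_+ .
\]
We have $c_-\zeta_2x_-=\zeta_2x^\downarrow-c_+\zeta_2x_\circ$ and
\begin{align*}
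c_+d_-&=x^\downarrow y_--x_-y^\downarrow,& c_+d_\circ&=x^\uparrow y_--x_\circ y^\downarrow,& c_+d_+&=x^\uparrow y_\circ-x_\circ y^\uparrow,\\
c_-d_-&=x_\circ y^\downarrow-x^\downarrow y_\circ,& c_-d_\circ&=x_+y^\downarrow-x^\uparrow y_\circ,& c_-d_+&=x_+y^\uparrow-x^\uparrow y_+ .
\end{align*}
Therefore $c_+|Q_-|\les\Phi_-|W_-|$, $c_-|Q_-|\les\Phi_-|W_\circ|$ and $|Q_\gd|\les\Phi_+|W|+\Phi_-|W_\gd|$. These give the other two bounds.
\end{proof}

From now on $W=(F,D\phi)$ is the solution. Let $S=t\pa_t+r\pa_r=\frac12(vL+u\Lb)$. Let $W^{(0)}$ be the list of Cartesian components of $W$, and let $W^{(1)}$ be the list
\[
S^\mu F_{\mu\nu},\qquad S^\mu\,{}^*\!F_{\mu\nu},\qquad D_S\phi,\qquad D_\Om\phi .
\]
We have $F(S,\Lb)=-v\rho$, $F(S,L)=u\rho$ and $F(S,e_i)=\frac12(v\alpha_i+u\ab_i)$, and likewise for the dual ${}^*\!F$. Since $v=2r+u$, it follows that
\begin{equation}\label{W1}
|W^{(1)}|+\jp u|W|\sim\jp v|W_\gd|+\jp u|W_-| .
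\end{equation}
Let $\widetilde\Box$ act as $\Box$ on the Maxwell entries of these lists and as $\Box_A$ on the scalar entries.

\begin{lem}\label{lem:wave}
With $Q=Q(W,W)$ we have
\[
|\widetilde\Box W^{(0)}|\les|Q|+|\phi|^2|W^{(0)}|,\qquad |\widetilde\Box W^{(1)}|\les v|Q_\gd|+|u||Q_-|+|\phi||W|+|\phi|^2|W^{(1)}| .
\]
\end{lem}
\begin{proof}
By \eqref{MKG} and $dF=0$,
\begin{gather*}
\Box F=-dJ=-\Im(D\phi\wedge\overline{D\phi})+|\phi|^2F,\\
\Box(S^\mu F_{\mu\nu})=S^\mu\Box F_{\mu\nu}-2J_\nu,\qquad \Box(S^\mu\,{}^*\!F_{\mu\nu})=S^\mu\,\Box\,{}^*\!F_{\mu\nu}.
\end{gather*}
For $Z\in\{\pa_\mu,\Om,S\}$, commuting covariant derivatives gives
\[
\Box_AD_Z\phi=2iZ^\nu F_{\mu\nu}D^\mu\phi-iJ(Z)\phi+i(\pa^\mu Z^\nu)F_{\mu\nu}\phi .
\]
It remains to note that $|J(Z)|\le|\phi||D_Z\phi|$.
\end{proof}

Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. We split
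\[
W=\hat W+W^c,\qquad \hat W=(\bar F,\hat D\phi),\qquad W^c=(F^c,\phi\,d\log\varphi),
\]
where $F^c=q_0\chi(u)r^{-2}dt\wedge dr$, $\bar F=F-F^c$ and $\hat D\phi=\varphi D(\phi/\varphi)$. Since $|q_0|\les\cE$, \eqref{ground} gives
\begin{equation}\label{Wc}
|W^c_+|\les\jp v^{-1}|\phi|,\qquad |W^c_-|\les\jp u^{-1}|\phi|,\qquad |W^c_\circ|\les U^c:=\jp v^{-2}\mathbf 1_{\{u<-1\}} .
\end{equation}

\subsection{The initial data}
For functions on $\R^3$ put
\[
\|g\|_\cH=\sum_{l\le2}\big(\|\jp x^{p/2}\nabla^lg\|_{L^2}+\|\jp x^{p/2}\Om^lg\|_{L^2}\big).
\]
Let $H^k_c$ be the Sobolev spaces of a metric which is Euclidean for $r\le\frac12$ and equal to $dr^2+d\om^2$ for $r\ge1$. By elliptic regularity on the cylinder, $\|g\|_\cH\sim\|\jp x^{1+p/2}g\|_{H^2_c}$. We have $H^1_c\subset L^6$ and $H^2_c\subset C^{1/2}$, and functions that are uniformly locally in $H^2_c$ are multipliers of $\cH$. Using also $H^2(\Sp)\subset L^\infty$, we get
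\begin{equation}\label{sharp}
g^\sharp(r):=\sup_{|x|=r}\jp x^{1+\frac p2}|g|\qquad\text{satisfies}\qquad\|g^\sharp\|_{L^2(dr)}+\|g^\sharp\|_{L^\infty}\les\|g\|_\cH .
\end{equation}
The next lemma is a variant of the data bound in \cite{Y1}. It contains all that we use about the data.

\begin{lem}\label{lem:data}
At $t=0$ we have
\[
\|\bar F\|_\cH+\|D\phi\|_\cH+\|\jp x^{-1}\phi_0\|_\cH\les1,\qquad |A_j|+|\phi_0|\les\jp x^{-\frac{1+p}2},\qquad |W|\les\jp x^{-1-\frac p2}.
\]
\end{lem}
\begin{proof}
Suppose that $g\in L^6$ and $\|\nabla g\|_\cH\les1$. Integrating $\pa_r\Om^lg$ from infinity gives $\|g(r\,\cdot)\|_{H^2(\Sp)}\les r^{-(1+p)/2}$. Hence $|g|\les\jp x^{-(1+p)/2}$, and $\jp xg$ is uniformly locally in $H^2_c$. By Hardy's inequality $\|\jp x^{-1}g\|_\cH\les1$.

This applies to $\phi_0$. It also applies to $A_j$. Indeed, $\nabla A_j$ is obtained from $H$ by Riesz transforms. These are bounded on $L^2(\jp x^pdx)$ and commute with $\nabla$, and their commutators with $\Om$ are again Riesz transforms. It follows that $A_j\phi_0=(\jp xA_j)(\jp x^{-1}\phi_0)$ and $\jp x\phi_0\overline{\phi_1}$ are bounded in $\cH$. In particular so is $D\phi$.

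Let $E^c$ be the electric field of $F^c$. Then $E^{cf}-E^c=\nabla\Delta^{-1}g$, where $g=\Im(\phi_0\overline{\phi_1})-\dv E^c$ has integral zero and $\|\jp xg\|_\cH\les1$. By McOwen's theorem \cite{Mc}, for $1<p<3$,
\[
\|\jp x^{p/2}\nabla\Delta^{-1}g\|_{L^2}\les\|\jp x^{1+p/2}g\|_{L^2}\qquad\text{whenever }\int g=0 .
\]
Applying this to $\nabla^lg$ and $\Om^lg$ bounds $\bar F$. The last claim follows from \eqref{sharp} and $p<2$.
\end{proof}

\section{Energy method}\label{sec:energy}

In the rest of the proof $T=T[\hat W]$ and $\Phi^2=T(X,n)$.

\subsection{The weighted flux through backward light cones}

\begin{prop}\label{prop:flux}
For every vertex $P$ we have $\int_N\Phi^2d\mu\les1$.
\end{prop}
\begin{proof}
The symmetric part of $\pa X$ is $\lambda_1=(f(v)-f(u))/r$ times the metric on the spheres, plus $\lambda_2=f'(u)+f'(v)$ times the metric on the $(t,r)$ plane. We have $\lambda_1\ge\lambda_2$. For $u\ge0$ this is the concavity of $f'$. For $u<0$ it follows from the inequality for $|u|$ together with $vf'(|u|)\ge|u|f'(v)$.

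The function $\xi=\phi/\varphi$ solves $D^\mu(\varphi^2D_\mu\xi)=0$. The form $\bar F$ is closed, and $\pa^\nu\bar F_{\mu\nu}=J_\mu-J^c_\mu$ with $J^c=-q_0\chi'(u)r^{-2}du$. Hence
\[
X^\nu\pa^\mu T_{\mu\nu}=F^c(X,J)+\bar F(X,J^c)-\frac{X\varphi}\varphi\,\hat D^\ga\phi\,\overline{\hat D_\ga\phi}.
\]
Since $X\varphi=-\lambda_1\varphi$, we obtain, with $\bar\rho=\rho(\bar F)$,
\begin{equation}\label{div}
\pa^\mu(T_{\mu\nu}X^\nu)=(\lambda_1-\lambda_2)\big(\bar\rho^2+\sigma^2+|\slashed D\phi|^2\big)+F^c(X,J)+\bar F(X,J^c).
\end{equation}

Let $\kappa=e^{-\Lambda\tau_e}\in[1,e^\Lambda]$, with $\Lambda$ to be chosen. Let $\mathcal D$ be the solid cone bounded by $N$ and $t=0$. Multiply \eqref{div} by $\kappa$ and integrate over $\mathcal D$. By Lemma \ref{lem:data} and \eqref{ground} the term at $t=0$ is $O(e^\Lambda)$. Thus
\begin{equation}\label{energy}
\int_N\kappa\Phi^2d\mu+\Lambda\int_{\mathcal D}\kappa\,\mathcal B\le Ce^\Lambda+\int_{\mathcal D}\kappa\big(|F^c(X,J)|+|\bar F(X,J^c)|\big),
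\end{equation}
where $\mathcal B=\pa_u\tau_e\,T(X,L)+\pa_v\tau_e\,T(X,\Lb)\ge0$.

The vector $J^c$ is parallel to $L$, so $|\bar F(X,J^c)|\les r^{-2}|\bar\rho|\mathbf 1_{\{-2\le u\le-1\}}$. By the usual energy identity, $\rho$ and hence $\bar\rho$ are bounded in $L^2$ of each of these outgoing cones. So this term contributes $O(e^\Lambda)$.

The other term is supported in $u\le-1$. There $r\sim v\sim\varphi^{-1}$ and
\[
\mathcal B\gtrsim v^{p-1}|\hat D_L\phi|^2+|u|^{p+1}v^{-2}|\hat D_{\Lb}\phi|^2 .
\]
Since $J=\Im(\phi\overline{\hat D\phi})$, we get
\[
|F^c(X,J)|\les v^{-2}|\phi|\big(v^p|\hat D_L\phi|+|u|^p|\hat D_{\Lb}\phi|\big)\les\mathcal B+v^{p-3}|\phi|^2 .
\]
Each outgoing radial ray with $u\le-1$ meets $\mathcal D$, if at all, in a segment starting at $t=0$. Along it $\kappa$ decreases, so
\[
\pa_v(\kappa v^{p-2}|\xi|^2)\le-(2-p)\kappa v^{p-3}|\xi|^2+\kappa v^{p-2}|\xi||D_L\xi| .
\]
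Integrating and using the Cauchy-Schwarz inequality gives
\[
\int_{\mathcal D\cap\{u\le-1\}}\kappa v^{p-3}|\phi|^2\les e^\Lambda\int_{\R^3}\jp x^{p-2}|\phi_0|^2dx+\int_{\mathcal D}\kappa\,\mathcal B .
\]
None of the implicit constants depends on $\Lambda$. For large $\Lambda$ the integrals of $\kappa\mathcal B$ are absorbed in \eqref{energy}.
\end{proof}

\subsection{Estimates along the generators}
On $N$ define a function $j$, and a $1$-form $a$ on $\Sp$ depending on $s$, by
\[
j=-\int_0^ss'^2J(n)\,ds',\qquad a(e)=-\int_0^ss'F(n,e)\,ds'\quad(e\perp\om).
\]
Split $a=\bar a+a^c$ according to $F=\bar F+F^c$. The energy of a generator is
\[
\fe(\om)=\int_0^{t_0}s^2\Phi^2ds+\frac{t_0^2\,|\phi_0(x_0+t_0\om)|^2}{\cT(P)} .
\]

\begin{prop}\label{prop:gen}
We have $\int_{\Sp}\fe\,d\om\les1$ and $|a^c|^2\les s^2U^c$. On almost every generator,
\begin{equation}\label{gen}
s^2|\phi|^2\les\fe\,\Theta,\qquad |\bar a|^2+|j|\les\sqrt\fe\int_0^ss'\Phi\sqrt{\Theta\Theta'}\,ds'\les\fe\,\Theta .
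\end{equation}
\end{prop}
\begin{proof}
By \eqref{base} and Lemma \ref{lem:data},
\[
\int_{\Sp} t_0^2|\phi_0|^2d\om\les \frac{t_0}{r_0}\int_{|u_0|}^{v_0}\frac{dz}f\le2\cT(P).
\]
For $u_0\le0$ the last step holds because $t_0\le r_0$ and the integral equals $\cT(P)$. For $u_0>0$ it holds because the mean of $1/f$ over $[u_0,v_0]$ is at most its mean over $[0,v_0]$. With Proposition \ref{prop:flux} this bounds $\int\fe\,d\om$.

Let $s'\le s$ be a parameter at which $F^c\ne0$. Then $u(s)<-1$. Also $r(s')\ge1+t(s)+(s-s')$ and $r(s')\ge r(s)-(s-s')$, so $3r(s')\ge\jp{v(s)}+s-s'$. Integrating $s'r(s')^{-2}$ gives the bound for $a^c$.

\smallskip
For \eqref{gen}, put $Y=s\varphi$. We claim that
\begin{equation}\label{mono}
\frac{\Theta(s')}{Y(s')}\les\frac{\Theta(s)}{Y(s)}\qquad\text{for }s\le s' .
\end{equation}
By \eqref{int} and \eqref{ground}, $\Theta/Y\sim\jp{u_0^-}^{1-p}\Pi_1+\Pi_2$, where
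\[
\Pi_1=\frac{u_0-u}s\cdot\frac{\jp v}{\jp{u_0}+u_0-u},\qquad \Pi_2=\frac{v_0-v}s\cdot\frac{\jp v^{2-p}\jp{u^+}^{p-1}}{\jp{v_0}} .
\]
Both $u$ and $v$ decrease in $s$, and $v$ is convex. So $\Pi_2$ is nonincreasing. By \eqref{geo}, $\Pi_1$ is a nonincreasing function times $\jp v/(v-u_0)$, and this factor is at least $\frac12$. This proves \eqref{mono} if $v-u_0\ge\jp v/2$ at $s'$.

Otherwise $u_0\ge-\frac12$, and at $s'$ we have $\jp v\le2\jp{u_0}$ and $u_0-u\le2v\les\jp{u_0}$. The first identity in \eqref{geo} then gives $\Pi_1(s')\les\jp{u_0}/\jp{v_0}$. So it suffices to show that $\Pi_1+\Pi_2\gtrsim\jp{u_0}/\jp{v_0}$ on the whole generator. We always have $\Pi_1\gtrsim(u_0-u)/s$, which is enough where $u_0-u\ge\jp{u_0}/2$. Elsewhere $\jp{u^+}\sim\jp{u_0}$, so $\Pi_2\gtrsim\frac{v_0-v}s\frac{\jp{u_0}}{\jp{v_0}}$, and we use the first identity in \eqref{geo} again. This proves \eqref{mono}.

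\smallskip
By \eqref{Theta}, the vector $X-2n/\Theta'$ is null and future directed. Hence $2T(n,n)\le\Phi^2\Theta'$, so that for unit $e\perp\om$
\begin{equation}\label{nn}
|\bar F(n,e)|+|\hat D_n\phi|\les\Phi\sqrt{\Theta'} .
\end{equation}
Integrate $|\pa_s|\xi||\le\varphi^{-1}|\hat D_n\phi|$ from the base of the cone, where $\Theta=\cT(P)$. With \eqref{nn} and \eqref{mono} this gives
\[
s|\phi|\les\frac{Y(s)}{Y(t_0)}\,t_0|\phi_0|+\sqrt\fe\,Y(s)\Big(\int_s^{t_0}\frac{d\Theta}{Y^2}\Big)^{\frac12}\les\frac{\Theta(s)}{\cT(P)}\,t_0|\phi_0|+\sqrt\fe\,\Theta(s)\Big(\int_s^{t_0}\frac{d\Theta}{\Theta^2}\Big)^{\frac12}\les\sqrt{\fe\,\Theta(s)} .
\]
By \eqref{nn}, $|\pa_s\bar a|\les s\Phi\sqrt{\Theta'}$, so $|\bar a|\les\sqrt{\fe\Theta}$. Therefore $|\pa_s|\bar a|^2|+|\pa_sj|\les\sqrt{\fe\Theta}\,s\Phi\sqrt{\Theta'}$. Integration and the Cauchy-Schwarz inequality complete the proof.
\end{proof}

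\section{Decay estimates for the linear part}\label{sec:lin}

\subsection{The representation formula}
Let $h$ be the function on $N$ with $D_nh=0$ and $h(P)=1$. Then $|h|=1$. Commuting $D_n$ with the covariant derivative $D_{\Sp}$ in the variable $\om$ gives
\begin{equation}\label{Dh}
D_{\Sp}h=iah .
\end{equation}
The following is the abelian case of the formula of \cite{KR}, simplified by Maxwell's equations.

\begin{lem}\label{lem:Kir}
For every smooth complex function $\psi$,
\[
4\pi\psi(P)=I[\psi]-\int_N\bar h\Big(\Box_A\psi+\frac{|a|^2+ij}{s^2}\,\psi\Big)\frac{d\mu}s,\qquad I[\psi]=\int_{\Sp}\bar h\big(\psi+t_0(D_t+\om^lD_l)\psi\big)\Big|_{s=t_0}d\om .
\]
\end{lem}
\begin{proof}
Use polar coordinates $(s,\om)$ about $x_0$. Put $\underline n=\pa_t+\om\cdot\nabla$ and $E_\om=F(\pa_t,\om)$. Then
\[
s\Box_A\psi=-D_nD_{\underline n}(s\psi)+isE_\om\psi+s^{-1}D_{\Sp}\!\cdot D_{\Sp}\psi .
\]
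On $N$, the component of Maxwell's equations along $n$ reads $\dv_{\Sp}\pa_sa=\pa_s(s^2E_\om)-s^2J(n)$. Hence $\dv_{\Sp}a=s^2E_\om+j$. By \eqref{Dh},
\[
\int_{\Sp}\bar h\,D_{\Sp}\!\cdot D_{\Sp}\psi\,d\om=-\int_{\Sp}\bar h\psi\,\big(is^2E_\om+ij+|a|^2\big)d\om .
\]
Multiply the first identity by $\bar h$ and integrate in $\om$ and $s$. The terms with $E_\om$ cancel, and $D_{\underline n}(s\psi)\to\psi(P)$ as $s\to0$.
\end{proof}

For the Maxwell entries of $W^{(k)}$ we use the classical formula, which is the case $A=0$, $h=1$, $a=j=0$. We denote its data term by $I$ as well.

\subsection{The contribution of the initial data}
The next lemma is where the angular regularity of the data compensates for the missing radial weights.

\begin{lem}\label{lem:osc}
Write $x=x_0+t_0\om$. Let $\eta\in C^1(\Sp)$ satisfy $|\eta|\le1$ and $|\nabla_\om\eta|\les\eta_1+t_0\jp x^{-1}$, where $\|\eta_1\|_{L^2(\Sp)}\les1$. Then for $k=0,1$
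\[
\Big|t_0\int_{\Sp}\pa_lg(x)\,\eta\,d\om\Big|\les\fm_k(P)\,\|\jp x^{-k}g\|_\cH .
\]
\end{lem}
\begin{proof}
Decompose $g$ smoothly into a piece supported in $r\le4$, for which we set $R=1$, and pieces supported in $R\le r\le4R$, $R=2,4,8,\dots$. Only those with $\jp{u_0}\les R\les\jp{v_0}$ meet the sphere $\Sigma=\{|x-x_0|=t_0\}$. The sum of $\jp{r_0}^{-1}R^{k-p/2}$ over these $R$ is $\les\fm_k(P)$. So it suffices to bound the integral by $C\jp{r_0}^{-1}$ for one such piece $g$, normalized by $\|\jp xg\|_{H^2_c}\le1$. Note that $r_0\le t_0+4R$.

The trace inequality gives $\|\nabla g\|_{L^2(\Sigma)}\les\|g\|_{H^2(\R^3)}\les1$, uniformly over all spheres. So the integral is $\les\min(1,R/t_0)$. This settles the cases $r_0\le1$ and $R=1$.

Now let $r_0\ge1$ and $R\ge2$. Let $\beta$ and $\theta$ be the angles that $x$ and $\om$ make with $x_0$. Parametrize $\Sigma$ by $r\in[|u_0|,v_0]$ and $\vartheta$. Then
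\[
\cos\beta=\frac{r^2-u_0v_0}{2rr_0},\qquad r\sin\beta=t_0\sin\theta,\qquad r\,dr=r_0t_0\,d\cos\theta,\qquad t_0\,d\om=\frac r{r_0}\,dr\,d\vartheta .
\]
The part of a meridian of $\Sigma$ lying in $r\le5R$ has length $\les R$. Therefore
\begin{equation}\label{arc}
\int_{r\le5R}(t_0+r_0)\,|d\theta|\les R .
\end{equation}
Put $Z=x_lg$ and $\Psi=|rg|+|\Om(rg)|$, so that $\|Z\|_{H^2_c}+\|\Psi\|_{H^1_c}\les1$. Let $\Gamma(r,\vartheta)$ be the restriction of $Z$ to $\Sigma$. On $\Sigma$,
\[
r\pa_lg=\pa_rZ+O(r^{-1}\Psi)=\pa_r\Gamma+O\big((r^{-1}+|\beta'(r)|)\Psi\big).
\]
We must show that the following three integrals over $\Sigma$ are bounded:
\[
I_1=\iint\Psi\,\frac{dr}r\,d\vartheta,\qquad I_2=\iint\Psi\,|\beta'|\,dr\,d\vartheta,\qquad I_3=\Big|\iint\eta\,\pa_r\Gamma\,dr\,d\vartheta\Big| .
\]

The trace inequality on circles gives $\sin\beta\int\Psi^2d\vartheta\les\|\Psi(r\,\cdot)\|^2_{H^1(\Sp)}$. Since $dr/\sin\beta=r_0|d\theta|$, \eqref{arc} yields $I_1\les R^{-1/2}$.

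The function $\beta(r)$ has at most two intervals of monotonicity. Hence $I_2\le2\int_{\Sp}(\sin\beta)^{-1}\sup_r\Psi$, where the supremum is taken along rays from the origin. This is bounded, because $(\sin\beta)^{-1}\in L^{4/3}(\Sp)$ and
\[
\|\sup_r\Psi\|^4_{L^4(\Sp)}\les\|\Psi\|_{L^6(dr\,d\om)}^3\|\pa_r\Psi\|_{L^2(dr\,d\om)}\les1 .
\]

For $I_3$ we first subtract the values of $\Gamma$ at the two poles $r=|u_0|$ and $r=v_0$. Let $\varrho(r)$ be the distance from $r$ to $\{|u_0|,v_0\}$, and let $d=\min(1,\frac12(v_0-|u_0|))$. Let $\Gamma_0(r)$ be the continuous piecewise linear function which equals $\Gamma$ at the poles and vanishes where $\varrho\ge d$. Its total variation is $\les1$. The difference $\Gamma_1=\Gamma-\Gamma_0$ is bounded, vanishes at the poles and is supported in $R/2\le r\le5R$. Integrating by parts along the meridians and using \eqref{arc}, we get
\[
I_3\les1+\iint|\Gamma_1||\nabla_\om\eta|\,d\theta\,d\vartheta\les1+\Big(\iint|\Gamma_1|^2\frac{d\theta\,d\vartheta}{\sin\theta}\Big)^{\frac12}.
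\]
Here
\[
\frac{|d\theta|}{\sin\theta}=\Big(\frac r{r^2-u_0^2}+\frac r{v_0^2-r^2}\Big)dr\le\frac{2\,dr}\varrho .
\]
The set $\varrho>d$ is empty unless $d=1$, and it contributes $\les\int\sup_{|x|=r}|Z|^2dr\les1$. Consider $\varrho\le d$. Near a pole with $r\le1$, $\Gamma_1$ vanishes. Near any other pole $r\ge1$, and
\[
\Big|\frac d{dr}\cos\beta\Big|=\frac1{2r_0}\Big|1+\frac{u_0v_0}{r^2}\Big|\les1,
\]
because $|u_0|\le r$ and $v_0\le r+2r_0$. So $\beta$ differs by $O(\varrho^{1/2})$ from its value at the pole. Since $Z$ is bounded in $C^{1/2}$ on the cylinder, $|\Gamma_1|\les(\varrho/d)^{1/4}$. This is square integrable against $dr/\varrho$, uniformly in $d$. Thus $I_3\les1$.
\end{proof}

\begin{prop}\label{prop:lin}
We have $|I[\phi]|\les\fm_*(P)$ and $|I[W^{(k)}]|\les\fm_k(P)$ for $k=0,1$.
\end{prop}
\begin{proof}
By \eqref{base} and Lemma \ref{lem:data},
\[
|I[\phi]|\les\jp{v_0}^{-1}\jp{u_0}^{\frac{1-p}2}+\frac1{r_0}\int_{|u_0|}^{v_0}\jp r^{-\frac p2}(D\phi)^\sharp\,dr .
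\]
If $r_0\le1$ we use the $L^\infty$ bound in \eqref{sharp}. If $r_0\ge1$ we use the $L^2$ bound and \eqref{int}. In both cases we get $\fm_*(P)$.

The equations express $D_\mu W^{(0)}$ as a constant linear combination of the $\pa_lW^{(0)}$, up to $O((|A_j|+|\phi|)|W|)$. Here $D_\mu$ means $\pa_\mu$ on Maxwell entries. At $t=0$ we have $|\nabla F^c|\les\jp x^{-3}$. Also $W^{(1)}$ is a constant linear combination of the products $x^\nu W^{(0)}$. So by Lemma \ref{lem:data}, at $t=0$,
\[
W^{(k)}=O(\jp x^{k-1-\frac p2}),\qquad D_\mu W^{(k)}=\sum_l\pa_lg_{\mu l}+O(\jp x^{k-2-\frac p2}),\qquad \|\jp x^{-k}g_{\mu l}\|_\cH\les1 .
\]
By \eqref{base}, the two $O$-terms contribute to $I[W^{(k)}]$ at most a constant times
\[
\jp{v_0}^{-1}\sup_{|u_0|\le r\le v_0}\jp r^{k-\frac p2}+\frac1{r_0}\int_{|u_0|}^{v_0}\jp r^{k-1-\frac p2}dr\les\fm_k(P).
\]
To the remaining terms we apply Lemma \ref{lem:osc} with $\eta=\bar h$ or $\om^l\bar h$. This is allowed, since by \eqref{Dh}, Lemma \ref{lem:data} and Proposition \ref{prop:gen} we have, at $s=t_0$,
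\[
|\nabla_\om h|\le|\bar a|+|a^c|+t_0|(A_1,A_2,A_3)|\les\sqrt\fe+t_0\jp x^{-1}.\qedhere
\]
\end{proof}

\section{Bootstrap argument}\label{sec:boot}

Let $\delta_*$ be the oscillation of $\tau$. For $0<\delta\le\delta_*$ put
\[
N_\delta=N\cap\{\tau\ge\tau(P)-\delta\},
\]
so that $N_{\delta_*}=N$. This set meets each generator in an initial segment. By the monotonicity of the terms of $\tau$,
\begin{equation}\label{slab}
\int_u^{u_0}\frac{dz}f\le\Theta\le\delta,\qquad 0\le u^--u_0^-\le\delta\jp v\qquad\text{on }N_\delta .
\end{equation}
We fix $\ep=\min(\frac{p-1}4,\frac{2-p}2)$. For each weight $\fm$ we write $\tm=\fm/\fm(P)$. Finally let
\[
V=s^{-2}\big(|\bar a|^2+|j|\big)+|\phi|^2+U^c .
\]
By Proposition \ref{prop:gen}, $V$ dominates the potential in Lemma \ref{lem:Kir}, and $V\les s^{-2}\fe\Theta+U^c$.

\subsection{Pointwise bound for the scalar field}

\begin{lem}\label{lem:V}
For $\fm=\fm_*$ and $\fm=\fm_0$ we have $\int_{N_\delta}V\tm\,s^{-1}d\mu\les\delta^\ep$.
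\end{lem}
\begin{proof}
Let $b=\frac{p-1}2$ or $b=\frac p2$ respectively, so $0<b<1$. Since $v_0\le v+2r_0$,
\begin{equation}\label{ratio}
\tm\les\Big(1+\frac{r_0}{\jp r}\Big)\frac{\jp{u_0}^b}{\jp u^b},\qquad\text{and hence}\qquad r\,\tm\les\jp{v_0}\frac{\jp{u_0}^b}{\jp u^b}.
\end{equation}
For the term $s^{-2}\fe\Theta$ it suffices, by \eqref{slab}, to prove on each generator that
\[
\int_0^{t_0}\Theta^{\frac12}\,\tm\,\frac{ds}s\les1 .
\]
Put $z=u_0-u$. By \eqref{nu}, $(1+r_0/r)\,ds/s\le2\,dz/z$. So the range $z\ge\jp{u_0}/2$ contributes
\[
\les\int_{\jp{u_0}/2}^\infty\frac{\jp{u_0}^b}{\jp{u_0-z}^b}\frac{dz}z\les1 .
\]
In the range $z\le\jp{u_0}/2$ we have $\jp u\sim\jp{u_0}$, and \eqref{int} gives $\Theta\les z\jp{u_0}^{-1}+s\jp{v_0}^{-1}\jp r^{1-p}$. For the first term we again pass to the variable $z$. For the second we use $r_0\le r+s$. This range contributes
\[
\les\int_0^{\jp{u_0}}\Big(\frac z{\jp{u_0}}\Big)^{\frac12}\frac{dz}z+\int_0^{t_0}\Big(\frac s{\jp{v_0}}\Big)^{\frac12}\frac{ds}s+\int_0^{t_0}\jp r^{-\frac{1+p}2}ds\les1 .
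\]

For the term $U^c$ we use the coordinates $(u,v,\vartheta)$ of \eqref{geo}. By \eqref{int},
\begin{equation}\label{avg}
\frac{\jp{v_0}\jp{u_0}^b}{r_0}\int_{|u_0|}^{v_0}\jp v^{-1-b}dv\les1 .
\end{equation}
For fixed $v$, the negative values of $u$ on $N_\delta$ lie in an interval of length $\delta\jp v$. Over it $\int\jp u^{-b}du\les(\delta\jp v)^{1-b}$. By \eqref{ratio} and \eqref{avg}, $U^c$ contributes $\les\delta^{1-b}$.
\end{proof}

\begin{prop}\label{prop:phi}
We have $|\phi|\les\fm_*$. That is, \eqref{main3} holds.
\end{prop}
\begin{proof}
Fix $v_*<\infty$. Let $M(\tau_1)$ be the supremum of $|\phi|/\fm_*$ over $\{v<v_*,\ \tau<\tau_1\}$. It is finite, and we set it to $0$ when this set is empty, as it is for $\tau_1\le-1$. By continuity, the supremum may be taken over points with $t,r>0$. Apply Lemma \ref{lem:Kir} to $\phi$ and split $N$ into $N_\delta$ and its complement. Proposition \ref{prop:lin} and Lemma \ref{lem:V} give
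\[
M(\tau_1)\le C+C\delta^\ep M(\tau_1)+CM(\tau_1-\delta).
\]
Fix $\delta$ with $C\delta^\ep\le\frac12$. Since $\tau$ is bounded, a bounded number of steps gives $M\les1$, uniformly in $v_*$.
\end{proof}

\subsection{Estimates for the nonlinear terms}
The quantity to be bounded is the continuous function
\[
G=3+\frac{|W^{(0)}|}{\fm_0}+\frac{|W^{(1)}|}{\fm_1} .
\]
By \eqref{W1} we have $\cG(W)\les G/\jp r$. By \eqref{Wc} and Proposition \ref{prop:phi} we have $\cG(W^c)\les1/\jp r$. So both $W'=W$ and $W'=\hat W$ satisfy
\begin{equation}\label{G}
\cG(W')\les\frac G{\jp r},\qquad |W'|\les G\fm_0,\qquad \jp v|W'_\gd|+\jp u|W'_-|\les G\fm_1 .
\end{equation}
Write $Q(W,W)=Q(\hat W,\hat W)+Q(W^c,W)+Q(\hat W,W^c)$. Lemma \ref{lem:null} applies to the first term. Each of the other two, with $W'=W$ or $\hat W$, obeys
\[
|Q|\les|W^c_-||W'_\gd|+|W^c_\gd||W'|,\qquad v|Q_\gd|+|u||Q_-|\les v|W^c||W'_\gd|+\big(v|W^c_+|+|u||W^c_\circ|\big)|W'_-| .
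\]
We insert these bounds, \eqref{Wc} and \eqref{G} in Lemma \ref{lem:wave}, and use $2f(u)\le w\le 2f(v)$. Then Lemma \ref{lem:Kir} and Proposition \ref{prop:lin} give
\begin{equation}\label{Volterra}
\frac{|W^{(k)}(P)|}{\fm_k(P)}\les1+\int_NG\,K_k\,\tm_k\,\frac{d\mu}s,\qquad k=0,1,
\end{equation}
where
\begin{align*}
K_0&=\Phi w^{-\frac12}+V+U_0,& U_0&=\fm_*\jp u^{\frac p2-1}\jp v^{-\frac p2},\\
K_1&=\Phi f(u)^{-\frac12}+V+U_1,& U_1&=\fm_*\jp u^{-1}.
\end{align*}

For $U_0$ and $U_1$ we need one more integral. Fix $v$, and let $I\subset[-v,v]$ be the range of $u$ on $N_\delta$. By \eqref{slab} and H\"older's inequality,
\begin{equation}\label{uint}
\int_I\jp r^{-\frac12}\jp u^{-\frac{1+p}2}du\les\delta^\ep\,\big\|\jp{v-u}^{-\frac12}\jp u^{\ep p-\frac{1+p}2}\big\|_{L^{1/(1-\ep)}(|u|\le v)}\les\delta^\ep\jp v^{-\frac12}.
\end{equation}
The last step follows by splitting at $u=v/2$, since $\frac{1+p}2-\ep p>1$.

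\begin{lem}\label{lem:K0}
We have $\int_{N_\delta}K_0\tm_0\,s^{-1}d\mu\les\delta^\ep$.
\end{lem}
\begin{proof}
The term $V$ is covered by Lemma \ref{lem:V}. The term $U_0$ is covered by \eqref{ratio}, \eqref{uint} and \eqref{avg}, with $b=p/2$. By Proposition \ref{prop:flux} and the Cauchy-Schwarz inequality, it remains to show that
\[
\mathcal I:=\int_{N_\delta}\frac{\tm_0^2}w\,\frac{d\mu}{s^2}\les\delta^{\frac12}.
\]

Suppose $r_0\le1$. Then $f(v)\sim f(u_0)$ on $N$. Also $w\gtrsim f(v)$, because $f(u)\sim f(v)$ for $s\le2$ and $nu\ge1$ for $s\ge2$. Hence $\tm_0^2/w\les1/f(u)\les\Theta'$, and $\mathcal I\les\delta$.

Suppose $r_0\ge1$, and put $z=u_0-u$. By \eqref{geo}, \eqref{nu} and $r_0\le r+s$,
\[
\mathcal I\les\iint\frac{f(u_0)}{f(u)}\,\frac{r_0}{rsw}\,du\,dv,\qquad \frac{r_0}{rsw}\le\frac1{zf(v)},\qquad \frac{r_0}{rsw}\le\frac1{f(u)}\Big(\frac1r+\frac1s\Big).
\]
Where $z\ge\jp{u_0}/2$ we use the first bound. By \eqref{slab} this range contributes $\les\delta\jp{u_0}^{p-1}\int_{|u_0|}^\infty dv/f\les\delta$. Where $z\le\jp{u_0}/2$ we have $f(u)\sim f(u_0)$ and $z\le C\delta f(u_0)$. There we use the geometric mean of the two bounds. Since $2r\ge v-|u_0|$ and $2s\ge v_0-v$, this range contributes
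\[
\les\int_0^{C\delta f(u_0)}\frac{dz}{\sqrt{zf(u_0)}}\ \int_{|u_0|}^{v_0}\jp v^{-\frac p2}\Big((v-|u_0|)^{-\frac12}+(v_0-v)^{-\frac12}\Big)dv\les\delta^{\frac12},
\]
because $p>1$.
\end{proof}

The corresponding estimate for $K_1$ is where the logarithm enters.

\begin{lem}\label{lem:K1}
Suppose that $r_0\ge\jp{v_0}/4$ and that $G\le B$ on $N$. Then
\[
\int_{N_\delta}K_1\tm_1\,\frac{d\mu}s\les\delta^\ep+(\delta\log B)^{\frac12}+\delta\log B .
\]
\end{lem}
\begin{proof}
Now $r\tm_1\les r_0(\jp v/\jp{v_0})^{1-p/2}$. By \eqref{geo}, \eqref{slab} and \eqref{uint}, the terms $U^c$ and $U_1$ contribute
\[
\les\delta^\ep\int_0^{v_0}\Big(\frac{\jp v}{\jp{v_0}}\Big)^{1-\frac p2}\frac{dv}{\jp v}\les\delta^\ep .
\]

\emph{An improved flux near the vertex.} Put
\[
\Xi=1+\frac{r_0}{sB^2f(u)} .
\]
For $s\ge r_0/2$ we have $\Xi\les1$. For $s\le r_0/2$ we have $r\sim r_0$, and $\Phi\les B/r_0$ by Lemma \ref{lem:null} and \eqref{G}. So Proposition \ref{prop:flux} and \eqref{geo} give
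\begin{equation}\label{Xi}
\int_N\Xi\,\Phi^2d\mu\les1+\frac1{r_0}\iint\frac{du\,dv}{f(u)}\les1 .
\end{equation}

\emph{The term $\Phi f(u)^{-1/2}$.} By \eqref{Xi}, the square of its contribution is
\[
\les\int_{N_\delta}\frac{\tm_1^2}{\Xi f(u)}\,\frac{d\mu}{s^2}\les\int\bigg(\int\frac{r_0}{\jp r\,s\,\Xi}\Big(\frac{\jp v}{\jp{v_0}}\Big)^{2-p}dv\bigg)\frac{du}{f(u)} .
\]
We split the inner integral at $s=r_0/2$ and use $2s\ge v_0-v$. It is at most a constant times
\[
\int_{v_0-2r_0}^{v_0}\frac{dv}{v_0-v+r_0B^{-2}f(u)^{-1}}+\int_{|u|}^{v_0}\Big(\frac{\jp v}{\jp{v_0}}\Big)^{2-p}\frac{dv}{\jp{v-u}}\les\log(B\jp u).
\]
By \eqref{slab} and $\int\log^2\jp u\,du/f(u)<\infty$, the outer integral is then $\les\delta\log B+\delta^{1/2}$.

\emph{The rest of $V$.} At points of $N$ with $r\le\jp v/4$ we have $\jp u\sim\jp{u_0}\sim\jp v$, because $u\le u_0\le v$. There $\tm_1\les\tm_0$, and Lemma \ref{lem:V} applies. At points with $r\ge\jp v/4$ we have $|\phi|^2\les U_1$, which has been treated, and $\tm_1\les(\jp{v_0}/\jp v)^{p/2}$. On each generator,
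\[
\int_s^{t_0}\Big(\frac{\jp{v_0}}{\jp v}\Big)^{\frac p2}\frac{ds'}{s'}\les\log\Big(2+\frac{r_0}s\Big)\les\Xi(s)^{\frac12}\log\big(B\jp{u(s)}\big).
\]
For the first inequality, use $\jp v\sim\jp{v_0}$ when $s'\le\jp{v_0}/4$, and $v\ge t_0-s'$ with $p<2$ otherwise. Now insert the integral bound for $|\bar a|^2+|j|$ from \eqref{gen} and exchange the order of integration. The remaining contribution is
\[
\les\int_{\Sp}\sqrt\fe\int_{\{\Theta\le\delta\}}s\,\Phi\,\Xi^{\frac12}\log(B\jp u)\sqrt{\Theta\Theta'}\,ds\,d\om\les\sup_\om\Big(\int_{\{\Theta\le\delta\}}\log^2(B\jp u)\,\Theta\,d\Theta\Big)^{\frac12},
\]
where we used \eqref{Xi} and $\int\fe\,d\om\les1$. Since $|u|\le v$, \eqref{Theta} shows that $\int\log^2\jp u\,d\Theta\les1$. So the right side is $\les\delta\log B+\delta^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{G} and Proposition \ref{prop:phi}, it suffices to prove $G\les1$. Fix $v_*<\infty$. Let $B(\tau_1)$ be the supremum of $G$ over $\{v<v_*,\ \tau<\tau_1\}$, with the value $3$ if this set is empty. It is finite and nondecreasing in $\tau_1$.

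If $r_0\le\jp{v_0}/4$, then $\jp{u_0}\sim\jp{v_0}$, so $|W^{(1)}|/\fm_1\les|W^{(0)}|/\fm_0$ at $P$. Hence \eqref{Volterra} with $k=1$ is needed only at the vertices covered by Lemma \ref{lem:K1}. In \eqref{Volterra} we split $N$ into $N_\delta$ and its complement, and apply Lemmas \ref{lem:K0} and \ref{lem:K1} with $\delta$ and with $\delta_*$. For $B=B(\tau_1)$ we obtain
\[
B\le C\big(\delta^\ep+(\delta\log B)^{\frac12}+\delta\log B\big)B+C(\log B)\,B(\tau_1-\delta).
\]
Consequently there are a small constant $c>0$ and a large constant $y_*\ge2$ with the following property. Suppose that $B=B(\tau_1)$ satisfies $\log\log B\ge y_*$, and put $\delta=c/\log B$. Then
\[
B(\tau')\le(\log B)^2\,B(\tau'-\delta)\qquad\text{for all }\tau'\le\tau_1 .
\]
Applying this $\lfloor\log B/(4\log\log B)\rfloor$ times, we find
\begin{equation}\label{Osgood}
B\Big(\tau_1-\frac c{8\log\log B}\Big)\ge\sqrt B .
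\end{equation}

Start from $\tau_1=1+\sup\tau$. Define $y_i=\log\log B(\tau_i)$, and put $\tau_{i+1}=\tau_i-c/(8y_i)$ as long as $y_i\ge y_*$. We may assume $y_1\ge y_*$. By \eqref{Osgood}, $y_i-\log2\le y_{i+1}\le y_i$. Since $B(-1)=3$, the sequence stops at some index $I$ with $y_I<y_*$ and $\tau_{I-1}>-1$. Therefore
\[
1\gtrsim\sum_{i<I}\frac1{y_i}\ge\sum_{i<I}\frac{y_i-y_{i+1}}{y_i}\ge\frac12\sum_{i<I}\log\frac{y_i}{y_{i+1}}\ge\frac12\log\frac{y_1}{y_*} .
\]
So $y_1\les1$, uniformly in $v_*$. This proves Theorem \ref{thm:main}. \qed

\section{Failure of the decay estimates for $\ga_0\le0$}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Now $0<p<1$. We send in a spherical wave from radius $T$, and use a weak electric field to move its focus off the axis $r=0$. There are three parameters: first $\ell$ is chosen large, then $T\gg\ell$, and then $\lambda>0$ small. Implicit constants are independent of all three.

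Fix a divergence free field $\mathbf e\in C_c^\infty(\R^3)$ which equals $\mathbf e_1=(1,0,0)$ for $|x|\le4$. Fix a nonzero $g_0\in C_c^\infty(-1,1)$ with $g_0\ge0$, and put $g(\xi)=g_0(\ell(|\xi|-1))$ for $\xi\in\R^3$. The data are
\[
H=0,\qquad E^{df}=\frac{2\ell}{T^2}\,\mathbf e\Big(\frac xT\Big),\qquad (\phi_0,\phi_1)=\lambda\int_{\R^3}(1,-i|\xi|)\,e^{ix\cdot\xi+iT|\xi|}g(\xi)\,d\xi ,
\]
with $E^{cf}$ determined by the constraint. The scalar data are radial Schwartz functions. By Plancherel's theorem, they and their derivatives of order at most three have $L^2$ norm $\les\lambda\ell^{-1/2}$. After multiplication by $\jp x$ the norm is $\les\lambda\ell^{-1/2}T$. Hence
\begin{equation}\label{size}
\cM\les\ell^2T^{p-1},\qquad \cE\les\lambda^2\ell^{-1}T^p .
\end{equation}

Use the Lorenz gauge with $A=0$ at $t=0$. Then $A$ and $\psi=\phi/\lambda$ solve the semilinear system
\[
\Box A_\mu=-\lambda^2\Im(\psi\overline{D_\mu\psi}),\qquad \Box_A\psi=0,
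\]
with data that converge in every Sobolev space as $\lambda\to0$. At $\lambda=0$, $A$ is a free wave and $\psi$ solves a linear equation. By continuous dependence, for fixed $\ell$ and $T$ the solutions converge to this one in $C^1([0,T]\times\R^3)$. We compute the limit $\psi$ at the point $P=(T,\ell\mathbf e_1)$.

The past of $P$ lies in $t+|x|\le4T$, where the free potential is $A=2\ell T^{-2}t\,dx^1$. By finite speed of propagation we may use this potential everywhere. Then $\psi=\int e^{ix\cdot\xi+iT|\xi|}g(\xi)y(t,\xi)\,d\xi$, where
\[
y''+k(t)^2y=0,\qquad k(t)=|\xi+2\ell T^{-2}t\,\mathbf e_1|,\qquad y(0)=1,\quad y'(0)=-ik(0).
\]
On the support of $g$ and for $t\le T$ we have $k\sim1$ and $|k'|\le2\ell T^{-2}$. The functions $z_\pm=y'\pm iky$ satisfy $z_\pm'=\pm ikz_\pm\pm ik'y$, with $z_+(0)=0$. By Gronwall's inequality,
\[
(y,y')(T)=(1,-i|\xi|)\,e^{-i\int_0^Tk\,dt}+O(\ell/T),\qquad \int_0^Tk\,dt=T|\xi|+\ell\frac{\xi_1}{|\xi|}+O(\ell^2/T).
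\]
At $P$ we have $D_{\Lb}=\pa_t-\pa_1-2i\ell/T$. So, as $T\to\infty$,
\[
iD_{\Lb}\psi(P)\longrightarrow\int_{\R^3}(|\xi|+\xi_1)\,e^{i\ell(|\xi|-1)\xi_1/|\xi|}\,g(\xi)\,d\xi .
\]
On the support of $g$ the phase lies in $[-1,1]$. Hence the real part of this integral is $\gtrsim\ell^{-1}$. Also $|\psi(P)|\les\ell^{-1}$. Since $r=\ell$ at $P$, we get $|D_{\Lb}(r\psi)(P)|\gtrsim1$ for large $\ell$ and $T\gg\ell^2$. At $P$ we also have $\jp u\sim T$. So for small $\lambda$, by \eqref{size},
\[
\jp u^p\,|D_{\Lb}(r\phi)|^2\gtrsim\lambda^2T^p\gtrsim\ell\,\cE\qquad\text{at }P .
\]
Here $\ell$ is as large as we please. Since $p<1$, we can make $\cM$ small by the choice of $T$, and then $\cE$ small by the choice of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
A real free wave $\phi$, together with $A=0$, solves \eqref{MKG}. Take $\phi_0=0$ and $\phi_1=\lambda\jp r^{-2}(\log(2+r^2))^{-3/4}$. For $\ga_0=0$ we have $\cM=0$ and $\cE\les\lambda^2$. But
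\[
r\phi=\frac12\int_{|u|}^vz\,\phi_1(z)\,dz\longrightarrow\infty\qquad\text{as }v\to\infty\text{ with $u$ fixed}.\qedhere
\]
\end{proof}

\end{document}
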